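\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Defective DP-coloring of planar graphs without $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A DP-coloring of a graph is $1$-defective if every vertex is in conflict with at most one of its neighbors. We prove that every planar graph without $4$-cycles is $1$-defective DP-$3$-colorable. The same holds on the projective plane, the torus and the Klein bottle. More generally, a minimal obstruction without $4$-cycles on a surface of Euler genus $g$ has at most $125(g-2)$ vertices. This extends to DP-coloring, and to surfaces, the theorem of [Y. Wang and L. Xu, {\em Improper choosability of planar graphs without $4$-cycles}, SIAM J. Discrete Math. 27 (2013), 2029--2037] that planar graphs without $4$-cycles are $1$-defective $3$-choosable.
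\end{abstract}

\section{Introduction}

A vertex coloring of a graph is \emph{$d$-defective} if each color class induces a subgraph of maximum degree at most $d$. Cowen, Cowen and Woodall \cite{CCW} proved that planar graphs are $2$-defective $3$-colorable, and that some of them are not $1$-defective $3$-colorable. The positive result was extended to list coloring by Eaton and Hull \cite{EH} and by \v{S}krekovski \cite{Sk}.

One line of research asks which planar graphs can be colored with three colors and defect $1$. Lih, Song, Wang and Zhang \cite{LSWZ} showed that, for each $\ell\in\{5,6,7\}$, planar graphs with neither $4$-cycles nor $\ell$-cycles are $1$-defective $3$-choosable. Wang and Xu \cite{WX} proved that it is enough to exclude $4$-cycles. The defect is needed, as planar graphs without $4$-cycles need not be $3$-colorable (see \cite{CHKLS}). For toroidal graphs, results of this type have been obtained under stronger restrictions on short cycles \cite{WY,XY}.

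Another line of research concerns DP-coloring, a generalization of list coloring due to Dvo\v{r}\'ak and Postle \cite{DP}. Theorems on defective list coloring may fail in this setting. For example, Anderson \cite{An} constructed a planar graph that is not even $3$-defective DP-$3$-colorable. On the positive side, Sittitrai and Nakprasit \cite{SN} proved that planar graphs with neither $4$-cycles nor $6$-cycles are $1$-defective DP-$3$-colorable; see also \cite{FW} and the references in \cite{An}. Such results are often derived from a matching whose deletion leaves a $2$-degenerate graph. If only $4$-cycles are excluded, then this matching need not exist, since the line graph of the dodecahedron is planar, $4$-regular and has no $4$-cycle.

Does the theorem of Wang and Xu hold for DP-coloring? To the best of our knowledge, this question has remained open. We answer it in the affirmative.

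\begin{theorem}\label{thm-planar}
Every planar graph without $4$-cycles is $1$-defective DP-$3$-colorable.
\end{theorem}

We call a graph \emph{$k$-critical} if it is not $1$-defective DP-$k$-colorable, but each of its proper induced subgraphs is. A graph that is not $1$-defective DP-$k$-colorable has a $k$-critical induced subgraph. So Theorem~\ref{thm-planar} is the case $g=0$ of the next result.

\begin{theorem}\label{thm-surface}
If a $3$-critical graph without $4$-cycles embeds in a surface of Euler genus $g$, then it has at most $125(g-2)$ vertices.
\end{theorem}

An embedded graph with no non-contractible cycle is planar (see \cite{MT}). Thus Theorem~\ref{thm-surface} has the following consequence.

\begin{corollary}
Assume $G$ has no $4$-cycles and is embedded in a surface of Euler genus $g$. If $g\le 2$, or if every non-contractible cycle of $G$ has length greater than $125(g-2)$, then $G$ is $1$-defective DP-$3$-colorable.
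\end{corollary}

The method also applies to four colors. Planar graphs are $1$-defective $4$-choosable \cite{CK} and $2$-defective DP-$4$-colorable \cite{CCKPSZ}. It is not known whether they are $1$-defective DP-$4$-colorable \cite{An}, nor whether toroidal graphs are $1$-defective $4$-colorable \cite{CGJ,KMSS}. We do not settle these two problems, but we show that a minimal counterexample to either of them must be dense.

\begin{theorem}\label{thm-four}
Assume $G$ embeds in a surface of Euler genus at most $2$. If $G$ has maximum average degree less than $28/5$, or if $G$ contains no wheel with at least four spokes, then $G$ is $1$-defective DP-$4$-colorable.
\end{theorem}

For comparison, Xu and Zhang \cite{XZ} proved that toroidal graphs without adjacent triangles are $1$-defective $4$-choosable. Hendrey and Wood \cite{HW} proved that every graph with maximum average degree less than $4k/3$ is $1$-defective $k$-choosable. Their bound is $16/3$ for $k=4$. For $k=3$ it is $4$, whereas Euler's formula only gives the bound $30/7$ for planar graphs without $4$-cycles.

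Our proofs use a weighted version of the recoloring argument of Lov\'asz \cite{Lo}, on which \cite{HW} is also based. The weights are found by an extremal argument in the spirit of the Collatz--Wielandt characterization of the Perron eigenvector.

Graphs are finite and simple. We write $N_G(v)$ for the neighborhood of $v$, and $G[S]$ for the subgraph induced by $S\subseteq V(G)$. A \emph{wheel with $m$ spokes} consists of an $m$-cycle and one further vertex adjacent to all vertices of the cycle. The \emph{length} of a face is the length of its boundary walk.

\begin{definition}
A \emph{cover} of a graph $G$ is a pair $(L,H)$, where $L$ assigns pairwise disjoint finite sets to the vertices of $G$, and $H$ is a graph on $\bigcup_v L(v)$ whose edge set is the union, over all $uv\in E(G)$, of a matching between $L(u)$ and $L(v)$. An \emph{$(L,H)$-coloring} is a map $\phi$ with $\phi(v)\in L(v)$ for each vertex $v$. An edge $uv$ is \emph{bad} if $\phi(u)\phi(v)\in E(H)$, and $\phi$ is \emph{$d$-defective} if each vertex is incident with at most $d$ bad edges.

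The graph $G$ is \emph{$d$-defective DP-$k$-colorable} if it has a $d$-defective $(L,H)$-coloring for every cover in which $|L(v)|=k$ for all $v$.
\end{definition}

\section{Weights and shares}\label{sec-shares}

We shall show that every edge of a $k$-critical graph can give a share to each of its ends, so that every vertex collects at least $k$, while no edge and no triangle gives too much. This part of the argument does not use an embedding.

Let $s:[0,\infty]\to[0,1]$ be defined by
\[
s(r)=\begin{cases}
r, & \text{if } 0\le r\le 1/2,\\
1/2, & \text{if } 1/2\le r\le 1,\\
r/2, & \text{if } 1\le r\le 2,\\
1, & \text{if } 2\le r\le\infty.
\end{cases}
\]
The function $s$ is continuous and non-decreasing, and $s(r)=r\,s(1/r)$ for $0<r<\infty$. With the convention $1/\infty=0$, put
\begin{equation}\label{eq-c}
c(r)=s(r)+s(1/r)=\begin{cases}
(1+r)/2, & \text{if } 1\le r\le 2,\\
1+1/r, & \text{if } 2\le r\le\infty.
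\end{cases}
\end{equation}

\begin{definition}
A \emph{weighting} of a graph $G$ is a map $w:V(G)\to(0,\infty)$. For each ordered pair $(v,u)$ of adjacent vertices, let $\sigma_w(v,u)=s(w(u)/w(v))$. A \emph{share function} of $G$ is a pointwise limit $\sigma$ of a sequence $\sigma_{w_1},\sigma_{w_2},\ldots$, where each $w_j$ is a weighting of $G$.

The \emph{load} of a vertex $v$ is $\lambda_\sigma(v)=\sum_{u\in N_G(v)}\sigma(v,u)$. If $\sigma=\sigma_w$, then we write $\lambda_w(v)$ for $\lambda_\sigma(v)$. The \emph{load of a triangle $vxy$ at $v$} is $\sigma(v,x)+\sigma(v,y)$.
\end{definition}

\begin{observation}\label{obs-local}
Assume $\sigma$ is a share function of $G$.
\begin{enumerate}
\item[(1)] For each edge $uv$, $\sigma(u,v)+\sigma(v,u)\le 3/2$.
\item[(2)] For each triangle, there are $p,q\in[1,\infty]$ such that its loads at its three vertices are
\begin{equation}\label{eq-abc}
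\alpha=s(p)+s(pq),\quad \beta=s(1/p)+s(q),\quad \gamma=s(1/q)+s(1/(pq)).
\end{equation}
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) holds because $c(r)\le 3/2$ for all $r\geq 1$. For (2), let $\sigma=\lim\sigma_{w_j}$. By passing to a subsequence, we may name the vertices of the triangle $x,y,z$ so that $w_j(x)\le w_j(y)\le w_j(z)$ for all $j$. We may also assume that $w_j(y)/w_j(x)\to p$ and $w_j(z)/w_j(y)\to q$ in $[1,\infty]$. Then $w_j(z)/w_j(x)\to pq$, and (2) follows from the continuity of $s$.
\end{proof}

The sum $\alpha+\beta+\gamma$ can be as large as $17/4$, while Theorem~\ref{thm-surface} requires a bound below $21/5$. We therefore round the loads of triangles, using the non-decreasing function $\psi$ on $[0,2]$ given by
\[
\psi(x)=\begin{cases}
\max\{x,\,9/16\}, & \text{if } 0\le x<1,\\
\max\{x,\,9/8\}, & \text{if } 1\le x\le 15/8,\\
15/8, & \text{if } 15/8<x\le 2.
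\end{cases}
\]
The next lemma is an elementary calculation, which we postpone to Section~\ref{sec-lemma}.

\begin{lemma}\label{lem-triangle}
Assume $p,q\in[1,\infty]$, and $\alpha,\beta,\gamma$ are given by (\ref{eq-abc}). Then
\begin{enumerate}
\item[(i)] $\alpha+\beta+\gamma\le 17/4$;
\item[(ii)] $\psi(\alpha)+\psi(\beta)+\psi(\gamma)\le 25/6$.
\end{enumerate}
\end{lemma}

The results of the introduction will be deduced from the following statement.

\begin{theorem}\label{thm-main}
Assume $G$ is a $k$-critical graph with $n$ vertices and $m$ edges.
\begin{enumerate}
\item[(C1)] $G$ has a share function $\sigma$ with $\lambda_\sigma(v)\ge k$ for every vertex $v$. In particular, $G$ has minimum degree at least $k$.
\item[(C2)] Suppose $k=3$ and no edge of $G$ lies in two triangles. If $G$ has $t$ triangles, and $a$ edges that lie in no triangle, then
\[
3n\le \frac74\,a+\frac{25}{6}\,t.
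\]
\item[(C3)] If $k=4$ and $G$ has a cellular embedding with $f_3$ faces of length $3$, then
\[
4n\le \frac32\,m-\frac18\,f_3.
\]
\end{enumerate}
\end{theorem}

A $k$-critical graph is connected. So if it embeds in a surface of Euler genus $g$, then it has a cellular embedding in a surface of Euler genus at most $g$ (see \cite{MT}). In the next two proofs we fix such an embedding, with $f$ faces, of which $f_3$ have length $3$. Euler's formula gives
\begin{equation}\label{eq-euler}
m-f\le n+g-2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
Assume $G$ is $3$-critical and has no $4$-cycles. Then no edge lies in two triangles, so $m=a+3t$ in the notation of (C2). By (C1), $G$ has minimum degree at least $3$. Hence no facial walk traverses an edge twice in succession, and each triangle bounds at most one face of length $3$. It follows that $f_3\le t$, and that the other faces have length at least $5$. Thus $2m\ge 5f-2t$. By (\ref{eq-euler}),
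\[
5(n+g-2)\ge 5m-5f\ge 3m-2t=3a+7t.
\]
By (C2),
\[
3n\le\frac74\,a+\frac{25}{6}\,t\le\frac{25}{42}(3a+7t)\le\frac{125}{42}(n+g-2).
\]
Therefore $n\le 125(g-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
The hypotheses are inherited by subgraphs, so we may assume for a contradiction that $G$ is $4$-critical. By (\ref{eq-euler}), $f\ge m-n$. As $2m\ge 4f-f_3$, we have $f_3\ge 2m-4n$. Now (C3) gives $4n\le \frac54m+\frac12n$, that is,
\[
m\ge \frac{14}{5}\,n.
\]
So $G$ has average degree at least $28/5$, and the first hypothesis fails.

Suppose the second hypothesis holds. Every vertex has degree at least $4$, and hence lies on a face of length at least $4$, for otherwise it is the center of a wheel with at least four spokes. So the faces of length at least $4$ have total length at least $n$. Since $\ell-3\ge \ell/4$ for $\ell\ge4$, we get $2m-3f\ge n/4$. Together with $f\ge m-n$, this gives $m\le\frac{11}{4}n<\frac{14}{5}n$, a contradiction.
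\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

The first two claims hold for an arbitrary graph $F$.

\begin{claim}\label{claim-color}
Assume $(L,H)$ is a cover of $F$, and $w$ is a weighting of $F$ with $\lambda_w(v)<|L(v)|$ for every vertex $v$. Then $F$ has a $1$-defective $(L,H)$-coloring.
\end{claim}

\begin{proof}
All the sets $L(v)$ are nonempty, as loads are non-negative. Since $s(r)=r\,s(1/r)$, we may define the \emph{cost} of an edge $uv$ to be
\[
w(v)\sigma_w(v,u)=w(u)\sigma_w(u,v).
\]
Let $\phi$ be an $(L,H)$-coloring for which the total cost of the bad edges is minimum.

Fix a vertex $v$, and keep the colors of the other vertices. Each edge at $v$ is bad for at most one choice of color in $L(v)$, and the edges at $v$ have total cost $w(v)\lambda_w(v)$. So for some choice, the bad edges at $v$ have total cost at most $w(v)\lambda_w(v)/|L(v)|<w(v)$. By minimality, the color $\phi(v)$ also has this property. Hence
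\begin{equation}\label{eq-bad}
\sum_{u:\ uv \text{ is bad}}\sigma_w(v,u)<1\qquad\text{for every vertex } v.
\end{equation}

Assume $uv$ is bad. By (\ref{eq-bad}) applied to $u$, we have $s(w(v)/w(u))<1$. So $w(u)/w(v)>1/2$, and therefore $\sigma_w(v,u)\ge 1/2$. Thus every term in (\ref{eq-bad}) is at least $1/2$, and each vertex is incident with at most one bad edge.
\end{proof}

\begin{claim}\label{claim-balance}
Assume $h:V(F)\to\mathbb{Z}$, and for every weighting $w$ of $F$ there is a vertex $v$ with $\lambda_w(v)\ge h(v)$. Then there are a nonempty set $S\subseteq V(F)$ and a weighting $w'$ of $F[S]$ under which each $v\in S$ has load at least $h(v)$ in $F[S]$.
\end{claim}

\begin{proof}
For an integer $j\ge2$, let $K_j$ be the set of all weightings $w:V(F)\to[1/j,1]$ such that each vertex $v$ satisfies
\[
w(v)=1/j\qquad\text{or}\qquad \lambda_w(v)\ge h(v)-1/j.
\]
The set $K_j$ is compact and contains the constant weighting $1/j$. Choose $w_j\in K_j$ so that $\sum_v w_j(v)$ is maximum.

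By assumption, $\lambda_{w_j}(v)\ge h(v)$ for some vertex $v$. Suppose $w_j(v)<1$, and increase $w_j(v)$ slightly. The load of $v$ stays above $h(v)-1/j$, as $s$ is continuous. No other load decreases, as $s$ is non-decreasing. So the new weighting lies in $K_j$, contrary to the choice of $w_j$. Hence $\max_v w_j(v)=1$.

Pass to a subsequence along which $w_j$ converges to a map $w^*:V(F)\to[0,1]$. Then $S=\{v:w^*(v)>0\}$ is nonempty. Let $w'$ be the restriction of $w^*$ to $S$, and let $v\in S$. For large $j$ we have $w_j(v)>1/j$, and hence $\lambda_{w_j}(v)\ge h(v)-1/j$. For a neighbor $u$ of $v$, the share $\sigma_{w_j}(v,u)$ tends to $\sigma_{w'}(v,u)$ if $u\in S$, and to $s(0)=0$ otherwise. So the load of $v$ in $F[S]$ is at least $h(v)$.
\end{proof}

From now on, $G$ is $k$-critical. Fix a cover $(L,H)$ of $G$, with $|L(v)|=k$ for all $v$, for which there is no $1$-defective coloring.

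\begin{claim}\label{claim-share}
$G$ has a share function under which every vertex has load at least $k$.
\end{claim}

\begin{proof}
Let $X\subseteq V(G)$ be a maximal set such that $G[X]$ has a share function $\sigma$ with all loads at least $k$. Such a set exists, because the empty set qualifies. Suppose $X\ne V(G)$, and let $F=G-X$.

As $G$ is $k$-critical, $G[X]$ has a $1$-defective coloring $\phi$ from the restriction of $(L,H)$. For $v\in V(F)$, obtain $L'(v)$ from $L(v)$ by deleting the colors that are adjacent in $H$ to some $\phi(x)$ with $x\in X$. Then $|L'(v)|\ge h(v)$, where
\[
h(v)=k-|N_G(v)\cap X|.
\]
A $1$-defective coloring of $F$ from the sets $L'(v)$ would combine with $\phi$ to give a $1$-defective $(L,H)$-coloring of $G$. So by Claim~\ref{claim-color}, for every weighting $w$ of $F$ there is a vertex $v$ with $\lambda_w(v)\ge|L'(v)|\ge h(v)$. Let $S$ and $w'$ be given by Claim~\ref{claim-balance}.

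Write $\sigma=\lim\sigma_{w_j}$, where each $w_j$ is a weighting of $G[X]$. Extend $w_j$ to $X\cup S$ by setting $w_j(v)=\varepsilon_jw'(v)$ for $v\in S$. Here $\varepsilon_j>0$ is chosen so that $w_j(v)\le w_j(x)/j$ for all $v\in S$ and $x\in X$. In the limit we obtain a share function $\sigma'$ of $G[X\cup S]$. It agrees with $\sigma$ on $G[X]$ and with $\sigma_{w'}$ on $G[S]$. For an edge $vx$ with $v\in S$ and $x\in X$, it satisfies $\sigma'(v,x)=1$ and $\sigma'(x,v)=0$.

Thus the vertices of $X$ keep their loads, and each $v\in S$ has load at least $h(v)+|N_G(v)\cap X|=k$. This contradicts the maximality of $X$.
\end{proof}

Since each share is at most $1$, Claim~\ref{claim-share} proves (C1). Let $\sigma$ be the share function given by this claim.

Next we prove (C2). Assume $k=3$ and no edge lies in two triangles. An \emph{item} at a vertex $v$ is either a triangle containing $v$, or an edge incident with $v$ that lies in no triangle. Each item at $v$ has a \emph{size} and a \emph{value}:
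\begin{itemize}
\item an edge $vu$ has size $\sigma(v,u)$ and value $\sigma(v,u)+1/8$;
\item a triangle with load $x$ at $v$ has size $x$ and value $\psi(x)$.
\end{itemize}
Each edge at $v$ belongs to exactly one item at $v$. So the sizes of the items at $v$ add up to $\lambda_\sigma(v)\ge3$.

\begin{claim}\label{claim-value}
The values of the items at each vertex $v$ add up to at least $3$.
\end{claim}

\begin{proof}
Call an item \emph{large} if it is a triangle of size greater than $15/8$. A large item has value $15/8$, and the value of any other item is at least its size. So the claim holds if $v$ has no large item, and also if $v$ has at least two large items.

Assume $v$ has exactly one large item. Its size is at most $2$, so the remaining items have total size at least $1$. It suffices to show that they have total value at least $9/8$. This is clear if one of them is an edge. If they consist of a single triangle, then its size is at least $1$, so its value is at least $9/8$. Otherwise they include two triangles, each of value at least $9/16$.
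\end{proof}

By Observation~\ref{obs-local}(1), the two values of an edge that lies in no triangle add up to at most $3/2+2/8=7/4$. By Observation~\ref{obs-local}(2) and Lemma~\ref{lem-triangle}(ii), the three values of a triangle add up to at most $25/6$. Summing the inequality of Claim~\ref{claim-value} over all vertices gives (C2).

Finally we prove (C3). For an edge $e=uv$, let $\mu(e)=\sigma(u,v)+\sigma(v,u)$. Then $\sum_e\mu(e)=\sum_v\lambda_\sigma(v)\ge4n$. By Observation~\ref{obs-local} and Lemma~\ref{lem-triangle}(i), the sum of $\mu$ along a facial walk of length $\ell$ is at most $3\ell/2$, and is at most $17/4$ if $\ell=3$. Each edge is traversed twice by the facial walks. Hence
\[
8n\le 2\sum_e\mu(e)\le\frac{17}{4}f_3+\frac32(2m-3f_3)=3m-\frac14f_3.
\]
This gives (C3), and Theorem~\ref{thm-main} is proved.

\section{Proof of Lemma~\ref{lem-triangle}}\label{sec-lemma}

We first prove (i). By (\ref{eq-c}) and (\ref{eq-abc}),
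\[
\alpha+\beta+\gamma=c(p)+c(q)+c(pq).
\]
The function $c$ is decreasing on $[2,\infty]$. So if $p>2$, then replacing $p$ by $2$ does not decrease this sum, and the same is true of $q$. We may therefore assume that $p,q\in[1,2]$. Since $c(r)\le1+1/r$ for all $r\ge1$,
\[
\alpha+\beta+\gamma\le 2+\frac{p+q}{2}+\frac1{pq}.
\]
The right-hand side is convex in each variable, so it attains its maximum at a corner of $[1,2]^2$. Its values at the corners are $4$, $4$, $4$ and $17/4$. This proves (i).

Now we prove (ii). Let $\Psi=\psi(\alpha)+\psi(\beta)+\psi(\gamma)$. We always have $\psi(\alpha)\le15/8$. Also $\beta\le3/2$, and hence $\psi(\beta)\le3/2$.

\medskip
\noindent{\bfseries Case 1.} $pq\le2$.

\medskip
Here $\gamma=1$, $\beta=(1+q)/2$ and $\alpha=p(1+q)/2\le1+1/q$. So $\alpha,\beta\in[1,2]$. As $1\le q\le2$,
\[
\alpha+\beta\le\frac32+\frac q2+\frac1q\le3.
\]
The function $\psi$ is non-decreasing, and $\psi(x)+\psi(3-x)=3$ for $x\in[1,2]$. Hence $\psi(\alpha)+\psi(\beta)\le3$, and $\Psi\le3+9/8<25/6$.

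\medskip
\noindent{\bfseries Case 2.} $pq>2$.

\medskip
Here $\alpha=1+s(p)\ge3/2$ and $\gamma=s(1/q)+1/(pq)<1$. If $\gamma\le9/16$, then $\Psi\le15/8+3/2+9/16<4$. If $\beta\le9/8$, then $\Psi\le15/8+9/8+1=4$. So we may assume that $\psi(\beta)=\beta$ and $\psi(\gamma)=\gamma$.

Let $p_0=\min\{p,7/4\}$. Then $\psi(\alpha)=1+p_0/2$, and
\[
\beta+\gamma=s(1/p)+c(q)+\frac1{pq}\le\frac12+c(q)+\frac1{p_0q}.
\]
As a function of $q$, the expression $c(q)+1/(p_0q)$ is convex on $[1,2]$ and decreasing on $[2,\infty]$. Its value at $q=1$ is $1+1/p_0$. Since $p_0\geq 1$, this is at most its value $3/2+1/(2p_0)$ at $q=2$. As $x+1/x$ is increasing for $x\ge1$, we conclude that
\[
\Psi\le3+\frac12\Big(p_0+\frac1{p_0}\Big)\le3+\frac78+\frac27=\frac{233}{56}<\frac{25}{6}.
\]
This proves Lemma~\ref{lem-triangle}.

\end{document}
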